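\documentclass[a4paper,11pt]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\DeclareMathOperator{\core}{core}

\title{The Ramsey number of a cycle with chords}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Skokan and Stein proved that adding $c(\Delta)n$ chords to a long cycle $C_n$ leaves its Ramsey number unchanged if the resulting graph has maximum degree at most $\Delta$ and is bipartite ($n$ even) or almost bipartite ($n$ odd). We replace the bounds on the degree and on the number of chords by one condition that is necessary up to an absolute constant: the part of the graph close to the chords, which we call the core, has Ramsey number at most $cn$.

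More generally, if $H$ is a connected graph other than a cycle, then either $r(H)$ equals Burr's lower bound $(\chi(H)-1)(|H|-1)+\sigma(H)$, or it is at most $\chi(H)^{O(1)}$ times the Ramsey number of the core. This determines the Ramsey number of $C_n$ with $2^{-O(\Delta)}n$ chords of maximum degree $\Delta$, or with $c\log^2n$ arbitrary chords, whatever the chromatic number. Both ranges are optimal up to the constants.
\end{abstract}

\section{Introduction}

For a graph $H$, let $r(H)$ be the least $N$ for which no red/blue colouring of the edges of $K_N$ avoids a monochromatic $H$. For $n\ge5$, the cycle $C_n$ has $r(C_n)=3n/2-1$ if $n$ is even and $r(C_n)=2n-1$ if $n$ is odd~\cite{FS,Ros}. Balister, Lehel and Schelp~\cite{BLS} showed that some chord can be added without changing this value. They conjectured that every chord can, provided that an even cycle stays bipartite.

Skokan and Stein~\cite{SS} proved much more for large $n$. Call a non-bipartite graph \emph{almost bipartite} if deleting a suitable vertex makes it bipartite. Their main theorem gives, for each $\Delta$, a constant $c(\Delta)>0$ such that conditions (a) and (b) below are equivalent whenever $n$ is large, $|D|\le c(\Delta)n$ and $\Delta(C_n\cup D)\le\Delta$. Their proof uses the regularity lemma, so $1/c(\Delta)$ is of tower type. This leaves three questions. What is the true size of $c(\Delta)$? Which chord sets of large degree are harmless? And what is $r(C_n\cup D)$ if the chromatic number exceeds three?

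The obvious obstacle is that the graph near the chords may already have a large Ramsey number. We show that there is essentially no other. Define $\core(H)$ to be the subgraph of $H$ induced by the vertices within distance $10\chi(H)$ of a vertex whose degree is not $2$.

\begin{theorem}\label{main1}
There is an absolute constant $c>0$ such that, for every $n\ge5$ and every non-empty set $D$ of chords of $C_n$ with $r(\core(C_n\cup D))\le cn$, the following are equivalent:
\begin{enumerate}[(a)]
\item $r(C_n\cup D)=r(C_n)$;
\item $n$ is even and $C_n\cup D$ is bipartite, or $n$ is odd and $C_n\cup D$ is almost bipartite.
\end{enumerate}
\end{theorem}

If $r(\core(C_n\cup D))\ge2n$, then (a) fails. So the hypothesis is optimal up to the value of $c$, for each individual set $D$.

Theorem~\ref{main1} is a special case of a result on all connected graphs. Let $\sigma(H)$ be the smallest size of a colour class in a proper $\chi(H)$-colouring of $H$, and put
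\[
b(H):=(\chi(H)-1)(|H|-1)+\sigma(H).
\]
Burr~\cite{Burr} observed that $r(H)\ge b(H)$ if $H$ is connected: take $\chi(H)-1$ red cliques of order $|H|-1$ and one of order $\sigma(H)-1$, with blue edges between them.

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that every connected graph $H$ with at least one edge, other than a cycle, satisfies
\[
\max\{b(H),\,r(\core(H))\}\ \le\ r(H)\ \le\ \max\{b(H),\,\chi(H)^C\,r(\core(H))\}.
\]
In particular, $r(H)=b(H)$ whenever $r(\core(H))\le|H|/\chi(H)^C$.
\end{theorem}

To deduce Theorem~\ref{main1}, let $H=C_n\cup D$ and $c=3^{-C}$. If (b) holds, then $\chi(H)\le3$ and $b(H)=r(C_n)$, so Theorem~\ref{main2} gives (a). If (b) fails, then $r(H)\ge b(H)>r(C_n)$. Theorem~\ref{main2} also contains the second theorem of~\cite{SS}, which treats odd $n$ when $\chi(H)=3$ and both $\sigma(H)$ and $\Delta(H)$ are bounded.

Any upper bound for the Ramsey number of the core now yields an exact result. We use those of Dragani\'c and Sudakov~\cite{DS}, of Chen and Lin~\cite{CL} (which sharpens Lee's theorem~\cite{Lee}), and of Sudakov~\cite{Sud}.

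\begin{corollary}\label{cor}
There is an absolute constant $C'$ such that, for every non-empty set $D$ of chords of $C_n$, the graph $H=C_n\cup D$ satisfies $r(H)=b(H)$ in each of the following cases:
\begin{enumerate}[(i)]
\item $\Delta(H)\le\Delta$ and $|D|\le2^{-C'\Delta}n$;
\item $H$ is $d$-degenerate and $|D|\le2^{-C'd\chi(H)}n$;
\item $|D|\le(\log n)^2/C'$.
\end{enumerate}
\end{corollary}

Apart from $C'$, parts (i) and (iii) are best possible, and so is (ii) for bounded $\chi(H)$. As in~\cite{SS}, place a bipartite graph $G$ with $|G|\le n/3$ and $r(G)\ge2n$ on the cycle, respecting the bipartition of a path $C_n-v$. The resulting graph $H$ satisfies (b), but $r(H)>b(H)$. By a theorem of Graham, R\"odl and Ruci\'nski~\cite{GRR}, for large $\Delta$ and $n\ge n_0(\Delta)$ there is such a $G$ with maximum degree at most $\Delta-2$ and $2^{-\Omega(\Delta)}n$ edges. Hence the optimal constant in the Skokan--Stein theorem is $c(\Delta)=2^{-\Theta(\Delta)}$. For (iii), take $G=K_{t,t}$ with $t=\lceil2\log_2(2n)\rceil$; a random colouring shows that $r(G)\ge 2n$.

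\medskip
Burr~\cite{Burr2} conjectured that $r(H)=b(H)$ for all large connected graphs of bounded degree. This fails for expanders~\cite{GRR} and even for powers of paths, as shown by Allen, Brightwell and Skokan~\cite{ABS}, who also proved $r(H)\le(2\chi(H)+4)|H|$ for large graphs of bounded degree and small bandwidth. For trees, exact results in a wider range than ours are due to Montgomery, Pavez-Sign\'e and Yan~\cite{MPY}. For off-diagonal results in which one of the two graphs is a cycle, see Fan and Lin~\cite{FL} and Kuang and Wang~\cite{KW}. We do not know whether the factor $\chi(H)^C$ and the radius $10\chi(H)$ can be replaced by absolute constants, and we do not settle the conjecture of~\cite{BLS} for small $n$.

From~\cite{SS} we take the plan of splitting $H$ into a small graph and long paths. We do not use regularity. The main difficulty is that we know nothing about the core beyond its Ramsey number and chromatic number, so it might occur only in a very sparse colour. Lemma~\ref{broom} deals with this: unless the balls in that colour grow quickly, a copy of the core can be moved, vertex by vertex, to a copy in the other colour. The exact value is then reached by Montgomery's distributive absorption~\cite{Mon}.

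\section{Preliminaries}

\subsection{Notation and two facts}

We write $|G|$ and $e(G)$ for the numbers of vertices and edges of $G$, $P_h$ for the path on $h$ vertices, and $K_j(t)$ for the complete $j$-partite graph with parts of size $t$. The length of a path is its number of edges, and a single vertex is a \emph{trivial} path. Disjoint always means vertex-disjoint. We work inside a complete graph with red and blue edges. Every definition and statement may also be used with the colours exchanged.

A set $W$ is \emph{$a$-joined in red} if there is a red edge between any two disjoint $a$-subsets of $W$. For $U\subseteq W$, let $\partial U$ be the set of vertices of $W\setminus U$ with a red neighbour in $U$. If $W$ is $a$-joined in red and $|U|\ge a$, then $\partial U$ misses fewer than $a$ vertices of $W\setminus U$.

Both of the following facts are standard; see~\cite{BKS} and~\cite{Mon}, respectively, for the arguments.

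\begin{fact}\label{dfs}
\begin{enumerate}[(a)]
\item If a digraph has an arc from $X$ to $Y$ for all disjoint $a$-sets $X,Y$, then it has a directed path missing fewer than $2a$ vertices.
\item A set of at least $j(t+h)$ vertices contains a blue $P_h$ or a red $K_j(t)$.
\end{enumerate}
\end{fact}

\begin{proof}
In a depth-first search, the stack forms a path and no arc leads from a finished vertex to an unvisited one. For (a), stop when there are as many finished as unvisited vertices. For (b), search the blue graph until $t$ vertices are finished. Take these as one part, discard the stack, and repeat on the unvisited vertices.
\end{proof}

\begin{fact}\label{expand}
Let $W$ be $a$-joined in red.
\begin{enumerate}[(a)]
\item If $|W|\ge5a$, there is $W'\subseteq W$ with $|W'|>|W|-a$ such that $|\partial U\cap W'|\ge|U|$ for all $U\subseteq W'$ with $|U|\le a$.
\item If $d\in\mathbb N$, $T\subseteq W$ and $|T|\ge3da$, there is $W'\subseteq W\setminus T$ with $|W'|>|W\setminus T|-a$ such that any at most $|T|/(2d)$ vertices of $W'$ are the centres of disjoint red stars, each with $d$ leaves in $T$.
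\end{enumerate}
\end{fact}

\begin{proof}
(a) Take a largest $U_0\subseteq W$ with $|U_0|<2a$ and $|\partial U_0|\le|U_0|$. Then $|U_0|<a$, since otherwise $|\partial U_0|>2a$. Put $W':=W\setminus U_0$. If $U$ violated the conclusion, we could replace $U_0$ by $U_0\cup U$.

(b) Take a largest $U_0\subseteq W\setminus T$ with $|U_0|<2a$ and $|\partial U_0\cap T|\le d|U_0|$. Again $|U_0|<a$. Put $W':=W\setminus(T\cup U_0)$. For $U\subseteq W'$ we have $|\partial U\cap T|\ge d|U|$, by maximality if $|U|\le a$, and by joinedness if $a<|U|\le|T|/(2d)$. Now apply Hall's theorem.
\end{proof}

\subsection{Transversals and templates}

\begin{theorem}[Haxell~\cite{Hax}]\label{haxell}
If the vertex set of a graph of maximum degree $\Delta$ is partitioned into non-empty parts of size at least $2\Delta$, then some independent set meets every part.
\end{theorem}

The same conclusion holds if every part has size $a$ and degree sum at most $a^2/8$. Indeed, deleting the vertices of degree above $a/4$ leaves at least $a/2$ vertices in each part.

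\begin{lemma}[Montgomery~{\cite[Lemma 10.7]{Mon}}]\label{template}
For every sufficiently large $t$ there is a bipartite graph of maximum degree at most $100$ with classes $X$ and $Y\,\dot\cup\,Z$, where $|X|=3t$ and $|Y|=|Z|=2t$, which has a perfect matching between $X$ and $Y\cup Z'$ for every $t$-subset $Z'$ of $Z$.
\end{lemma}

\subsection{Linkers}

In this subsection, $k\ge2$ and $G$ is a non-empty $k$-colourable graph.

\begin{definition}
A \emph{red linker} is a pair $(Q,T)$ of vertex sets with $T\subseteq Q$ such that, for some $\ell\le8k$, any disjoint pairs of vertices of $T$ can be joined by disjoint red paths of length exactly $\ell$ with inner vertices in $Q\setminus T$.
\end{definition}

Our aim is a large linker in which $T$ contains a copy of $G$ of the linker's colour. Given $a$, a \emph{broom} is a family of $2a$ red paths of a common length $\rho\in\{1,\dots,3k\}$ that start at the same vertex, the \emph{root}, and have distinct last vertices.

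\begin{lemma}\label{broom}
Let $a\ge r(G)$. If $W$ is $a$-joined in red, contains no blue $G$, and $|W|\ge7a$, then $W$ contains a broom.
\end{lemma}

\begin{proof}
Take $W'$ from Fact~\ref{expand}(a), so $|W'|>6a$. Distances, balls, spheres and $\partial$ now refer to the red graph on $W'$. Suppose there is no broom. Then each sphere of radius at most $3k$ has fewer than $2a$ vertices.

It follows that each ball of radius at most $3k-1$ has fewer than $a$ vertices. Otherwise, the smallest ball with the same centre and at least $a$ vertices has fewer than $3a$ vertices, and the next sphere has more than $6a-3a-a=2a$.

As $|W'|\ge r(G)$, there is a red copy of $G$ in $W'$, which we identify with $G$. Fix a proper colouring $f\colon V(G)\to\{1,\dots,k\}$. For $x\in V(G)$, let $B_x$ be the ball of radius $3f(x)-1$ and $S_x$ the sphere of radius $3f(x)$ around $x$.

We check Hall's condition for the sets $S_x$. Let $X\subseteq V(G)$ and $U:=\bigcup_{x\in X}B_x$. Then $\partial U\subseteq\bigcup_{x\in X}S_x$. If $|U|\le a$, we have $|\partial U|\ge|U|\ge|X|$. Otherwise, some of these balls have a union $U'$ with $a\le|U'|<2a$. Then $\partial U'\subseteq\bigcup_{x\in X}S_x$ and $|\partial U'|>3a\ge|G|$.

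So there are distinct vertices $\pi(x)\in S_x$. If $xy\in E(G)$ and $f(x)<f(y)$, then
\[
\operatorname{dist}(\pi(x),\pi(y))\ge3f(y)-1-3f(x)\ge2,
\]
so $\pi(x)\pi(y)$ is blue. Thus $\pi$ gives a blue $G$, a contradiction.
\end{proof}

\begin{lemma}\label{sparse}
If a set $W$ of $w\ge64k^5r(G)$ vertices contains no blue $G$, then it contains a red linker $(Q,T)$ with $|T|\ge w/k^{28}$.
\end{lemma}

\begin{proof}
Put $j:=\lceil\log_2k\rceil$ and $a_0:=\lfloor w/32^j\rfloor\ge w/(64k^5)\ge r(G)$. For some $a\ge a_0$ there is a set $Q\subseteq W$ of size $32a$ that is $a$-joined in red. If not, then for all $i\ge1$ each set of size $32^ia_0$ contains a blue $K_2(32^{i-1}a_0)$, and iteration gives a blue $K_{2^j}(a_0)\supseteq G$.

Split $Q$ into $W_0,W_1,W_2$ of sizes $8a,12a,12a$. We run $\lceil a/k\rceil$ rounds. In each we choose a new vertex $x\in W_0$, together with a broom in $W_1$ and a broom in $W_2$ whose roots are red neighbours of $x$. The brooms must avoid all \emph{full} vertices, which are those lying on at least $2a$ paths of earlier brooms.

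This is always possible. The earlier brooms in $W_i$ ($i=1,2$) give at most $(a/k)\cdot2a(3k+1)\le7a^2$ incidences between vertices and paths. So more than $8a$ vertices of $W_i$ are not full. By Lemma~\ref{broom}, fewer than $7a$ of these fail to be the root of a broom avoiding the full vertices. This leaves at least $a$ possible roots in each of $W_1$ and $W_2$. All but at most $2a$ vertices of $W_0$ have a red neighbour in both sets of roots, and fewer than $a$ have been chosen before.

In the end, each vertex lies on at most $4a$ broom paths. For distinct chosen vertices $x,y$, let $\omega(x,y)$ count the intersecting pairs of paths, one from a broom of $x$ and one from a broom of $y$. For each $x$,
\[
\sum_{y\ne x}\omega(x,y)\le4a\cdot(3k+1)\cdot4a\le56ka^2.
\]
Partition the chosen vertices into $900k$ classes so that the total weight $\omega$ inside the classes is minimal. Moving a vertex cannot help, so each $x$ sends weight at most $56a^2/900\le a^2/16$ into its own class. Refine the partition according to the lengths $(\rho_1,\rho_2)$ of the two brooms, and let $T$ be a largest class. Then
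\[
|T|\ge\frac{a}{8100k^4}\ge\frac w{2^{19}k^9}\ge\frac w{k^{28}}.
\]

Let disjoint pairs in $T$ be given. For each pair $xy$, consider the broom of $x$ in $W_1$ and the broom of $y$ in $W_2$. By joinedness, there is a red matching of size $a$ between their sets of last vertices. This gives $a$ \emph{candidates} for a red $x$--$y$ path, all of length $\rho_1+\rho_2+3\le8k$. Declare candidates for different pairs adjacent if they intersect. Each broom path is used in at most one candidate, so the candidates for one pair have degree sum at most $a^2/8$. By the remark after Theorem~\ref{haxell}, we can select disjoint candidates, one for each pair.
\end{proof}

\begin{lemma}\label{linker}
Every set $W$ of $w\ge k^{35}r(G)$ vertices contains a red or blue linker $(Q,T)$ such that $|T|\ge w/k^{35}$ and $T$ contains a copy of $G$ of the same colour.
\end{lemma}

\begin{proof}
By symmetry, assume that the set $Y$ of vertices with at least $(w-1)/2$ red neighbours in $W$ has size at least $w/2$. Call two vertices of $Y$ \emph{friends} if they have at least $w/7$ common red neighbours in $W$. By inclusion--exclusion, among any three vertices of $Y$ two are friends. If some vertex of $Y$ has at least $w/8$ non-friends, let $Y'$ be the set of these; they are pairwise friends. Otherwise let $Y':=Y$. In both cases, any two vertices of $Y'$ have at least $w/8-2$ common friends.

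Take $T\subseteq Y'$ of size $\lceil w/100\rceil$. Disjoint pairs in $T$ can be joined greedily by red paths of length $4$ with a common friend in the middle, as at most $3|T|$ vertices ever have to be avoided. So $(W,T)$ is a red linker, and we are done if $T$ contains a red $G$. If it does not, Lemma~\ref{sparse} gives a blue linker $(Q',T')$ inside $T$ with $|T'|\ge w/k^{35}\ge r(G)$. The set $T'$ contains a monochromatic $G$, which must be blue.
\end{proof}

\subsection{Embedding the long paths}

From now on, $H$ is as in Theorem~\ref{main2}, and
\[
n:=|H|,\qquad k:=\chi(H),\qquad s:=r(\core(H))\ge2.
\]
The edges of $H$ split into \emph{threads}: paths, possibly closed, whose inner vertices have degree $2$ in $H$ and whose ends do not. For each thread of length at least $20k+2$, take the path formed by its inner vertices. This gives disjoint paths $L_1,\dots,L_q$ of length at least $20k$. Let $F$ be obtained from $H$ by deleting the inner vertices of all $L_i$. Then $F\subseteq\core(H)$, so $2q\le|F|\le r(F)\le s$.

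A vertex of degree other than $2$ has all its neighbours in $F$. Also, the paths $L_i$ contain a matching that misses at most $s$ vertices of $H$. Hence
\begin{equation}\label{alpha}
\Delta(H)\le s,\quad\text{and independent sets of $H$ have size at most }(n+s)/2.
\end{equation}

Let $F_h$ be the disjoint union of $F$ and $P_h$. It is $k$-colourable, and
\begin{equation}\label{Fh}
r(F_h)\le3kh\qquad\text{for all }h\ge s.
\end{equation}
Indeed, if one colour has no $P_h$, then by Fact~\ref{dfs}(b) the other contains $K_k(2h)\supseteq F_h$. Otherwise, set aside a red and a blue $P_h$ and find a monochromatic $F$ in the rest.

If $(Q,T)$ is a linker and a copy of $F_h$ of its colour has been fixed in $T$, we call the other vertices of $T$ \emph{free}.

\begin{lemma}\label{fill}
Let $(Q,T)$ be a red linker with a red $F_h$ in $T$, and let $\Lambda\ge25k$. Let $x_1y_1,\dots,x_py_p$ be disjoint pairs of free vertices, and let $n_1,\dots,n_p\le\Lambda$ be positive integers with sum $n-u$. Suppose that $u\le h$, and that $p=0$ or $u>s\Lambda+9kp$.

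Then there is a set $U\subseteq Q$ of $u$ vertices, containing all $x_j$ and $y_j$, with the following property. If there are disjoint red $x_j$--$y_j$ paths $S_j$ $(1\le j\le p)$, where $S_j$ has $n_j$ inner vertices and none of them is in $U$, then there is a red $H$.
\end{lemma}

\begin{proof}
Let $\ell$ be the path length of the linker. Distribute the indices $1,\dots,p$ one by one into sets $J_1,\dots,J_q$, keeping
\[
f_i:=e(L_i)-2\ell-\sum_{j\in J_i}(n_j+1+\ell)\ge1\qquad\text{for all }i.
\]
This holds at the start. If some index cannot be placed, then $f_i\le\Lambda+1+\ell$ for all $i$, and so
\[
n=|F|+\sum_i(e(L_i)-1)\le s+q(\Lambda+3\ell)+(n-u)+p(\ell+1)\le n-u+s\Lambda+9kp,
\]
which is impossible.

Cut $L_i$ into consecutive subpaths, alternately \emph{links} and \emph{pieces}. There are $|J_i|+2$ links, each of length $\ell$, including the first and the last subpath. The pieces are one path of length $n_j+1$ for each $j\in J_i$, and one \emph{filler} of length $f_i$. Exactly $u$ vertices of $H$ are not inner vertices of pieces of the first kind. We embed these and let $U$ be their image.

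Map $F$ to its given copy and the ends of the $j$th piece to $x_j$ and $y_j$. The fillers have at most $u\le h$ vertices in total, so we can map them to disjoint subpaths of the given $P_h$. The ends of the links now form disjoint pairs in $T$, and the linker provides the links. Any paths $S_j$ as in the statement complete the embedding.
\end{proof}

\section{The proof of the main results}

\subsection{Choosing the parameters}

Only the upper bound in Theorem~\ref{main2} needs a proof. Let $M:=k^{C_0}$, where $C_0$ is a sufficiently large absolute integer, and let $C:=25C_0$. As $k\ge2$, we may assume that $M$ exceeds each of the finitely many polynomials in $k$ that occur below.

Apply Lemma~\ref{linker} to $G=F_{\max\{n,s\}}$, and then Lemma~\ref{fill} with $p=0$. By~\eqref{Fh}, this gives $r(H)\le3k^{36}\max\{n,s\}$, which is at most $k^Cs$ if $n\le M^{24}s$. So assume that $n>M^{24}s$. Set
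\[
\eta:=\frac1{10^4k},\qquad\lambda:=M^{12},\qquad h:=\Big\lceil\frac n{M^{11}}\Big\rceil,\qquad a:=5h,\qquad k':=\max\{k,3\}.
\]
We shall often use that $s\lambda\le n/\lambda\le h/M$. From now on, \emph{joined} means $a$-joined.

Let $N:=b(H)$, and suppose for a contradiction that $K_N$ is coloured with no monochromatic $H$. Using~\eqref{alpha} when $k=2$, we have
\begin{equation}\label{N}
(k-1-\eta)n\le N\le kn,\qquad\text{and}\qquad N\ge(3/2-\eta)n\ \text{ if }k=2.
\end{equation}

A \emph{red hub} is a red linker $(Q,T)$ with $|Q|\le n/M^4$ and $|T|\ge3h$, together with a red $F_h$ in $T$. It has at least $|T|/3\ge h$ free vertices. A set is \emph{red-rich} if, whenever $Ma\le w\le n/M^4$, each of its $w$-subsets contains a red hub $(Q,T)$ with $|T|\ge w/M$. A set is \emph{red-good} if it is red-rich and joined in red. Both properties pass to subsets.

\begin{lemma}\label{hubs}
\begin{enumerate}[(a)]
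\item A union of two sets, neither containing a blue hub, is red-rich.
\item Every blue $K_{k'}(a)$ contains a blue hub.
\item Let $(Q,T)$ be a red hub. Consider disjoint red paths with free ends, each with between $\lambda/2$ and $10\lambda$ inner vertices, all outside $Q$. These paths have fewer than $n$ inner vertices in total.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) At least half of any $w$-subset lies in one of the two sets. Apply Lemma~\ref{linker} there with $G=F_h$, using~\eqref{Fh}.

(b) Let $T$ be any $3h$ vertices containing a blue $F_h$. Each part has at least $2h$ vertices outside $T$, and there are at least three parts. So disjoint pairs in $T$ can be joined greedily by paths of length $2$.

(c) Otherwise, take a minimal subfamily with at least $n-h$ inner vertices. It has $p\le2n/\lambda$ paths and $n-u$ inner vertices, where $h-10\lambda<u\le h$. Lemma~\ref{fill} with $\Lambda=10\lambda$ gives a red $H$.
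\end{proof}

\subsection{Embedding into good sets}

Next we show that a good set allows us to embed $H$ with no vertex to spare.

\begin{lemma}\label{route}
Every red-good set $A$ with $|A|\ge n/5$ has disjoint subsets $Q,W$ with $|A\setminus W|\le2n/M^4$ and the following property. Take any list of at most $M^3a$ pairs $(x_i,y_i)\in W^2$ in which no vertex occurs more than $200$ times. Then there are red $x_i$--$y_i$ paths (cycles, if $x_i=y_i$) of odd length between $5$ and $18k$ whose interiors are disjoint subsets of $Q$.
\end{lemma}

\begin{proof}
Take a red hub $(Q,T)$ in $A$ with $|T|\ge M^4a$. By joinedness, $T$ contains a red matching with $M^3a$ edges. Apply Fact~\ref{expand}(b) in $A$ to the rest of $T$, with $d=200$, and delete $Q$ from the resulting set to obtain $W$. Give each occurrence of a vertex in the list its own leaf of that vertex's star, and give each pair its own matching edge. The linker joins the two leaves to the two ends of this edge. The resulting length is $2\ell+3$.
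\end{proof}

The absorbers in the next proof are of a kind used in~\cite{KO,Mon}.

\begin{lemma}\label{span}
Every red-good set $A$ with $|A|\ge n/4$ has disjoint subsets $B,A'$ with $|A'|\ge|A|-\eta n$ and the following property. Any family of disjoint red paths that avoid $B$, have their ends in $A'$, and have at most $2\lambda$ vertices each, covers fewer than $n-|B|$ vertices. Trivial paths are allowed.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{route} to $A$ to get $Q_2,W_2$, and then to $W_2$ to get $Q_1,W_1$. Put $t:=M^2a$ and $h':=100ka$. In $W_1$ take a red hub $(Q,T)$ with $|Q|\le t$ and $|T|\ge Ma$. By Fact~\ref{dfs}(a), applied to $T$ without its copy of $F$, there is a red $F_{h'}$ in $T$. In this proof, \emph{free} refers to that copy.

Reserve $2a$ free vertices and let $T'$ be the set of the others, so $|T'|\ge Ma/2$. Let $W_0\subseteq W_1\setminus T'$ be given by Fact~\ref{expand}(b) for $T'$ and $d=2$. Choose disjoint $Y,Z\subseteq W_1$ with $|Y|=2t$, $|Z|=t+h'$ and $Q\subseteq Z$. Deleting $t-h'$ vertices from the graph of Lemma~\ref{template}, we get an auxiliary graph $\Gamma$ between an abstract set $X$ of size $3t$ and $Y\cup Z$. It has maximum degree at most $100$, and it has a perfect matching between $X$ and $Y\cup Z'$ for every $t$-subset $Z'$ of $Z$.

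\smallskip\noindent\emph{Absorbers.}
For each edge $xv$ of $\Gamma$, with $v\in Y\cup Z$, use $Q_1$ to find a red odd cycle $vc_0c_1\dots c_{2g-1}v$. The \emph{absorber} of $xv$ consists of this cycle and red paths $R_i$ from $c_i$ to $c_{2g-i}$, for $1\le i<g$, to be chosen in a moment. It contains two $c_0$--$c_g$ paths that traverse $R_1,\dots,R_{g-1}$ in order, passing from each to the next along an edge of the cycle. One starts with $c_0c_1$ and covers all of the absorber except $v$. The other starts with $c_0vc_{2g-1}$ and covers all of it.

Split $X$ into $a$ groups of size $3M^2$, and assign two reserved vertices to each group. For each group, we connect the absorbers of all its edges in series, at their vertices $c_0$ and $c_g$, to form a \emph{chain} between these two vertices. These connections and all paths $R_i$ are found at once through $Q_2$. This is possible since they number at most $300t(9k+1)+a\le M^3a$ and their ends are distinct vertices of $W_2$. Each chain has at most $M^3$ vertices.

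Let $B_0$ be the set of vertices of the chains in $Q_1\cup Q_2$. Put $B:=B_0\cup Y\cup Z$ and $A':=W_0\setminus B$. Then $|B|=|B_0|+3t+h'$ and $|A\setminus A'|\le\eta n$.

\smallskip\noindent\emph{The embedding.}
Suppose some family as in the statement covers at least $n-|B|$ vertices. After discarding paths, it covers $n-|B|+e$ vertices with $0\le e<2\lambda$. Orient its paths, and draw an arc from $P$ to $P'$ if the last vertex of $P$ is a red neighbour of the first vertex of $P'$. As $A$ is joined, Fact~\ref{dfs}(a) gives a directed path through all but at most $2a$ of them. Cut it into stretches covering between $\lambda$ and $3\lambda$ vertices each, except that the last may be shorter. Now the same vertices are covered by at most $3a$ disjoint red paths with ends in $A'$ and at most $3\lambda$ vertices each. By the choice of $W_0$, we can extend these by an edge at both ends to distinct vertices of $T'$.

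Apply Lemma~\ref{fill}, with $h'$ in place of $h$ and $\Lambda=10\lambda$, to the $p\le4a$ pairs of ends of the extended paths and of the chains. For an extended path, $n_j$ is its number of inner vertices. For a chain, $n_j$ is $3M^2$ plus its number of vertices in $B_0$. Then
\[
\sum_jn_j=(n-|B|+e)+|B_0|+3t=n-(h'-e),
\]
and $u:=h'-e>10\lambda s+36ka$, as required. We obtain $U\subseteq Z$ with $|U|\le h'$. Choose a $t$-set $Z'\subseteq Z\setminus U$ and a perfect matching of $\Gamma$ between $X$ and $Y\cup Z'$. Traverse each chain, using $v$ in the absorber of $xv$ exactly when $xv$ is in the matching. Each chain picks up exactly $3M^2$ vertices of $Y\cup Z'$, and no vertex is picked up twice. So we have all the paths $S_j$ required in Lemma~\ref{fill}, and hence a red $H$, a contradiction.
\end{proof}

We can now exclude the colourings that resemble Burr's.

\begin{lemma}\label{extremal}
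There are no $k-1$ disjoint red-good sets $A_1,\dots,A_{k-1}$, each of size at least $0.9n$, with only blue edges between different sets.
\end{lemma}

\begin{proof}
Suppose there are, and take $B_i,A_i'\subseteq A_i$ from Lemma~\ref{span}. For each $i$ separately, take a maximal family of disjoint red copies of $P_3$ with ends in $A_i'$ and centre outside $B_i\cup A_i'$. Let $A_i^*$ consist of $B_i$, $A_i'$ and the centres, and let $A_i''$ be the uncovered part of $A_i'$. Adding the vertices of $A_i''$ as trivial paths, we see from Lemma~\ref{span} that $|A_i^*|\le n-1$. So there are at most $(0.1+\eta)n$ centres, and $|A_i''|\ge(0.7-3\eta)n$. By maximality, each vertex outside $A_i^*$ has at most one red neighbour in $A_i''$.

At least $N-(k-1)(n-1)=\sigma(H)$ vertices lie outside all $A_i^*$. Take a proper $k$-colouring of $H$ with a class of size $\sigma(H)$, and embed this class into those vertices. Embed the other classes greedily into $A_1'',\dots,A_{k-1}''$, one class into each set. By~\eqref{alpha}, at each step at most $(n+s)/2$ vertices of $A_i''$ are occupied, and at most $s$ are excluded by a red edge to an embedded neighbour. So we obtain a blue $H$, a contradiction.
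\end{proof}

\subsection{Preparing the colouring}

It is well known that one of the two colours has diameter at most $3$. We need a robust version of this.

\begin{lemma}\label{connect}
After possibly exchanging the colours, there are disjoint sets $V,R$ with $|V|\ge N-\eta n/2$ such that any two vertices of $V$ are joined by a blue edge, or by at least $n/(4M^3)$ blue paths of length at most $3$ whose interiors are disjoint subsets of $R$.
\end{lemma}

\begin{proof}
Let $\kappa:=\lceil n/M\rceil$. Call a red edge \emph{dominating} if its ends have fewer than $\kappa$ common blue neighbours. If a maximal matching of dominating edges has fewer than $\kappa$ edges, discard its vertices. Each remaining pair is blue or has $\kappa$ common blue neighbours.

Otherwise, fix $\kappa$ disjoint dominating edges. Discard their ends, and the at most $4\kappa$ vertices that have no red neighbour on at least $\kappa/4$ of these edges. Any two remaining vertices are joined by red paths of length at most $3$ through at least $\kappa/2$ of the edges. In this case, exchange the colours.

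Either way, we have a set $V'$ of at least $N-6\kappa$ vertices in which each pair is blue or is joined by $\kappa/2$ internally disjoint blue paths of length at most $3$. Put each vertex of $K_N$ into $R$ independently with probability $1/M$. By Chernoff's bound, a pair of the second kind keeps fewer than $n/(4M^3)$ of its paths with probability at most $\exp(-n/(16M^3))<1/(2N^2)$. Also $|R|\le2N/M$ with probability at least $1/2$. Fix a suitable $R$ and put $V:=V'\setminus R$.
\end{proof}

Choose a family $\mathcal P$ of disjoint blue paths in $V$ that maximises $|J|-\lambda|\mathcal P|$, where $J$ is the set of covered vertices. Put $I:=V\setminus J$. Every path of $\mathcal P$ has at least $\lambda$ vertices, and $I$ contains no blue $P_{\lambda+1}$. We distinguish two cases:
\begin{enumerate}[(A)]
\item $|J|\ge(1+\eta)n$;
\item $|J|<(1+\eta)n$.
\end{enumerate}

\subsection{Case (A)}

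\begin{claim}
The set $V$ contains no blue hub.
\end{claim}

\begin{proof}
Suppose $(Q,T)$ is one. Cut $\mathcal P$ into paths with between $\lambda$ and $2\lambda$ vertices, and delete $Q$. This leaves at most $N/\lambda+|Q|\le2n/M^4$ paths, which cover at least $n+\lambda$ vertices. Arrange them in groups with between $\lambda$ and $3\lambda$ vertices, discarding fewer than $\lambda$ vertices. Give each group two free vertices of its own, which is possible as $2N/\lambda\le h$.

Using Lemma~\ref{connect}, greedily connect each group into one blue path between its two free vertices. In total this needs at most $8n/M^4<n/(4M^3)$ vertices of $R$. Each resulting path has between $\lambda$ and $10\lambda$ inner vertices, and we contradict Lemma~\ref{hubs}(c).
\end{proof}

By Lemma~\ref{hubs}(a) and (b),
\begin{equation}\label{rich}
V\text{ is red-rich and contains no blue }K_{k'}(a).
\end{equation}

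We now attach almost all vertices to a few red hubs. Put $Y_0:=V$. As long as $|Y_{i-1}|\ge n/M^4$, take a red hub $(Q_i,T_i)$ in $Y_{i-1}$ with at least $n/(4M^5)$ free vertices. Greedily assign vertices $v\in Y_{i-1}\setminus Q_i$ to free red neighbours $\varphi(v)\in T_i$, using no free vertex more than $M^6$ times, until no further vertex can be assigned. Let $V_i$ be the set of assigned vertices, and $Y_i:=Y_{i-1}\setminus(Q_i\cup V_i)$.

At most $N/M^6$ free vertices of $T_i$ are used $M^6$ times. The others, at least $a$ in number, send only blue edges to $Y_i$. So by~\eqref{rich} there are at most $k'-1$ steps. The sets $Q_i$ and $V_i$ are all disjoint, and
\begin{equation}\label{sum}
\sum_i|V_i|\ge|V|-k'n/M^4\ge N-\eta n.
\end{equation}

\begin{claim}\label{segments}
For every $X\subseteq V_i$ there are disjoint red paths with ends in $\varphi(X)$, each with between $\lambda/2$ and $\lambda$ inner vertices, whose interiors lie in $X$ and cover at least $|X|-\eta n$ vertices.
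\end{claim}

\begin{proof}
By Fact~\ref{dfs}(b) and~\eqref{rich}, disjoint red copies of $P_\lambda$ cover all but at most $k'(a+\lambda)$ vertices of $X$. The first $M^6$ and the last $M^6$ vertices of each copy form two \emph{blocks}. Any $j$ blocks have at least $j$ images under $\varphi$. By Hall's theorem, we can pick one vertex from each block so that the images are distinct. Cut each copy back to its two picked vertices and extend it to their images. We lose at most $k'(a+\lambda)+2M^6N/\lambda\le\eta n$ vertices.
\end{proof}

Lemma~\ref{hubs}(c) now gives $|V_i|<(1+\eta)n$ for all $i$. By~\eqref{N} and~\eqref{sum}, there are therefore exactly $k'-1$ steps. Moreover, $|V_i|\ge(1-k\eta)n$ if $k\ge3$, while $|V_1|+|V_2|\ge(3/2-2\eta)n$ if $k=2$. In both cases, $|V_i|\ge0.4n$ and $|V_i|+|V_j|\ge1.4n$ for all $i\ne j$.

\begin{claim}
For $i\ne j$, every red matching between $V_i$ and $V_j$ has fewer than $n/M$ edges.
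\end{claim}

\begin{proof}
Otherwise, as $2M^6h\le n/M$, we can greedily choose $h$ edges $xy$ of the matching for which the red paths $\varphi(x)xy\varphi(y)$ are disjoint. Call these paths \emph{bridges}. Delete from $V_i$ and $V_j$ the at most $2M^6h$ vertices whose image is an end of a bridge. These include the inner vertices of the bridges.

Apply Claim~\ref{segments} to both remaining sets. The two families have at least $n$ inner vertices in total, and the one in $V_j$ has at most $2N/\lambda\le h/2$ paths. Use the linker $(Q_j,T_j)$ to join each end of each of these paths to a bridge of its own. Now all paths end in free vertices of $T_i$, contradicting Lemma~\ref{hubs}(c) for $(Q_i,T_i)$.
\end{proof}

For all $i<j$, delete the vertices of a maximal red matching between $V_i$ and $V_j$. We obtain sets $A_i\subseteq V_i$ with $|A_i|\ge|V_i|-\eta n$ and only blue edges between them. A blue $K_2(a)$ inside one of them would extend to a blue $K_{k'}(a)$. So by~\eqref{rich} each $A_i$ is red-good.

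If $k\ge3$, this contradicts Lemma~\ref{extremal}. If $k=2$, that lemma gives $|A_1|,|A_2|<0.9n$, and hence $|A_1|,|A_2|\ge0.59n$. By~\eqref{alpha} there is then a blue $H$ between $A_1$ and $A_2$. So Case (A) cannot occur.

\subsection{Case (B)}

By~\eqref{N}, we have
\begin{equation}\label{sizes}
\begin{aligned}
|V|&\ge(3/2-2\eta)n,&|I|&\ge(1/2-3\eta)n&&\text{if }k=2,\\
|V|&\ge(2-2\eta)n,&|I|&\ge(1-3\eta)n&&\text{if }k\ge3.
\end{aligned}
\end{equation}
We start with an exchange argument in the style of Chv\'atal and Erd\H os~\cite{CE}. Let $v\in I$ have the largest number $d$ of blue neighbours in $J$. By the choice of $\mathcal P$, none of them is an end of a path and no two are consecutive. Orient the paths, and let $S$ be the set of successors $x^+$ of these neighbours $x$. Then $|S|=d\le|J|/2$, and $v$ has no blue neighbour in $S$.

Suppose distinct $x^+,y^+\in S$ are joined by a blue edge, or have a common blue neighbour $v'\in I$. Replace the edges $xx^+$ and $yy^+$ by the path $xvy$ together with $x^+y^+$ or $x^+v'y^+$. Whether or not $x$ and $y$ lie on the same path, this covers more vertices with the same number of paths, which is impossible. Hence $S$ is a red clique, and every vertex of $I$ has at most one blue neighbour in $S$.

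It follows that $A:=I\cup S$ is red-good. It is red-rich by Lemma~\ref{hubs}(a), as neither $I$ nor $S$ contains a blue $P_h$. It is joined because a blue $K_2(a)$ in $A$ would have one part inside $I$, hence at most one vertex in $S$, and would give a blue $P_{\lambda+1}$ in $I$.

Take $B,A'\subseteq A$ from Lemma~\ref{span}. Note that $J\setminus S$ is disjoint from $B$.

\begin{claim}\label{zigzag}
Let $I_1\subseteq I\cap A'$ and $J_1\subseteq J\setminus S$. Then $I_1\cup J_1$ contains disjoint red paths, with ends in $I_1$ and at most $2\lambda$ vertices each, that cover $I_1$ and at least $\min\{|I_1|,|J_1|-d\}-\eta n$ vertices of $J_1$.
\end{claim}

\begin{proof}
Greedily remove red copies of $P_{2\lambda-1}$ that alternate between $I_1$ and $J_1$ and have both ends in $I_1$. Let $I_2,J_2$ be what remains. The red graph between them has no $P_{2\lambda}$, so it has at most $2\lambda N$ edges. Thus
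\[
|I_2|(|J_2|-d)\le2\lambda N<(\eta n/2)^2,
\]
and so $|I_2|<\eta n/2$ or $|J_2|<d+\eta n/2$. The number of covered vertices of $J_1$ is $|J_1|-|J_2|=(1-1/\lambda)(|I_1|-|I_2|)$, which is large enough in both cases. Add the vertices of $I_2$ as trivial paths.
\end{proof}

Apply the claim to $I\cap A'$ and $J\setminus S$, and add the vertices of $S\cap A'$ as trivial paths. We cover at least $|I|+d+\min\{|I|,|J|-2d\}-3\eta n$ vertices. By Lemma~\ref{span},
\begin{equation}\label{min}
\min\{2|I|+d,\ |V|-d\}<(1+3\eta)n.
\end{equation}
If $k\ge3$, this contradicts~\eqref{sizes}, because $d\le|J|/2<(1+\eta)n/2$.

So $k=2$. Lemma~\ref{extremal} gives $|I|+d=|A|<0.9n$. Hence $d<(0.4+3\eta)n$, and the minimum in~\eqref{min} must be $2|I|+d$. With~\eqref{sizes} we get
\[
d\le9\eta n,\qquad|I|\le(1/2+2\eta)n,\qquad|J|\ge(1-4\eta)n.
\]
Let $J_0$ be the set of vertices of $J\setminus S$ with at least $|I|/2$ red neighbours in $I$. There are at most $d|I|$ blue edges between $I$ and $J$, so $|J_0|\ge|J|-3d\ge0.99n$.

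A set with no red $P_\lambda$ is blue-good, by Lemma~\ref{hubs}(a). So by Lemma~\ref{extremal}, with the colours exchanged, every set of at least $0.9n$ vertices contains a red $P_\lambda$. Hence $J_0$ contains disjoint red copies of $P_\lambda$ covering between $0.05n$ and $0.06n$ vertices. Greedily extend them by a red edge at both ends to distinct vertices of $I\cap A'$. This uses at most $n/\lambda\le\eta n$ vertices of $I$.

Let $I_1$ and $J_1$ be the unused parts of $I\cap A'$ and $J_0$. Then $|I_1|\ge(1/2-5\eta)n$ and $|J_1|-d\ge0.9n\ge|I_1|$. Adding the paths of Claim~\ref{zigzag}, we cover at least $0.05n+2|I_1|-\eta n>n$ vertices. This contradicts Lemma~\ref{span} and completes the proof of Theorem~\ref{main2}.\qed

\subsection{Proof of Corollary~\ref{cor}}

Let $m:=|D|$ and $k:=\chi(H)$. By Theorem~\ref{main2}, it suffices to show that $k^Cr(\core(H))\le n$. The core has at most $2m(20k+1)\le41km$ vertices.

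Every graph $G$ of maximum degree at most $\Delta$ has $r(G)\le2^{16\Delta}|G|$ \cite[Theorem 1.2]{DS}. As $k\le\Delta+1$, this gives (i). Every $d$-degenerate $k$-colourable graph $G$ has $r(G)\le2^{O(dk)}|G|$, with an absolute implied constant \cite[Theorem 1.4]{CL}. This gives (ii).

For (iii), we have $k\le m+3\le4m$, so it is enough to prove $r(\core(H))\le2^{O(\sqrt m)}$. The ends of the chords cut $C_n$ into at most $2m$ arcs. Shorten each arc longer than $20k+2$ to that length. The resulting graph $H_0$ contains the core, and $|H_0|+4m<v:=200m^2$. Let $G_0$ consist of the chords, the arcs of length at most $3$, and $2m$ further isolated edges. Sudakov~\cite{Sud} proved that $r(G)\le2^{250\sqrt{e(G)}}$ if $G$ has no isolated vertices. As $e(G_0)\le9m$, we get $r(G_0)\le\rho:=2^{750\sqrt m}$. Note that $\rho\ge v^2$.

Colour a complete graph on at least $4(2v)^8\rho$ vertices. We look for a monochromatic $H_0$, so we may assume that there is no monochromatic $K_v$. By Tur\'an's theorem, each colour then has average degree at least $w/(2v)$ in any set $W$ of $w\ge v^2$ vertices. We use dependent random choice (see~\cite{FoxSud}). The common red neighbourhood in $W$ of four independent random vertices of $W$ has expected size at least $w/(2v)^4$. The expected number of its pairs with fewer than $v$ common red neighbours in $W$ is at most $w^2(v/w)^4\le1$. Deleting a vertex from each such pair, we find at least $w/(2(2v)^4)$ vertices, any two of which have $v$ common red neighbours.

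Doing this once in each colour gives a set $U$ with $|U|\ge\rho$ in which every pair has $v$ common neighbours in each colour. Take a monochromatic $G_0$ in $U$. Each missing arc of $H_0$ has length at least $4$. We build it greedily from paths of length $2$ between vertices of $U$, inserting one of the isolated edges if its length is odd. Hence $r(H_0)\le2^{O(\sqrt m)}$.\qed

\end{document}
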